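\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Semigroup orbits with discrepancy below the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\negl}{\mathrm{negl}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
List the integers $2^a3^b$ in increasing order, multiply them by a real number $x$, and reduce modulo one. For almost every $x$, the discrepancy of the first $N$ points obeys the law of the iterated logarithm. We show that square-root decay can be beaten by a power: for a set of $x$ of Hausdorff dimension one, the discrepancy is $O(N^{-7/12}(\log N)^C)$. A similar result holds for every semigroup generated by finitely many pairwise coprime integers.
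\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A carefully chosen orbit of a chaotic system can be spread much more evenly than a typical one. Given integers $s_1<s_2<\cdots$ and a real number $x$, the evenness of the fractional parts $\{s_nx\}$ is measured by their \emph{discrepancy}
\[
 D_N(x)=\sup_I\left|\frac{\#\{n\le N:\{s_nx\}\in I\}}{N}-|I|\right|,
\]
where $I$ ranges over the subintervals of $[0,1)$. For $s_n=q^n$, almost every $x$ gives square-root decay, as for independent random points. Korobov~\cite{Ko55} asked how small the discrepancy can be for the best $x$. Levin~\cite{Le99} constructed an $x$ with $D_N(x)=O((\log N)^2/N)$, within one logarithm of Schmidt's lower bound for arbitrary sequences~\cite{Sc72}.

The problem is harder when one number must serve several bases. Aistleitner, Becher, Scheerer and Slaman~\cite{ABSS17} construct an $x$ with discrepancy $O(N^{-1/2})$ in each integer base, and describe this rate as a barrier for probabilistic constructions. Levin~\cite{Le01} obtains nearly optimal bounds for the points $(x_1q_1^n,\dots,x_rq_r^n)$, where each base has its own real parameter.

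Here we let the bases act together on a single number. Fix pairwise coprime integers $q_1,\dots,q_r\ge2$, with $r\ge2$. The \emph{Hardy--Littlewood--P\'olya sequence} is the increasing enumeration $s_1<s_2<\cdots$ of the semigroup
\[
 \cS=\{q_1^{n_1}\cdots q_r^{n_r}: n_1,\dots,n_r\ge0\}.
\]
Furstenberg~\cite{Fu67} showed that $(s_nx)$ is dense modulo one for every irrational $x$. Philipp~\cite{Ph94}, solving a problem of R.~C.~Baker, proved that
\[
 0<\limsup_{N\to\infty}\frac{\sqrt N\,D_N(x)}{\sqrt{\log\log N}}<\infty
\]
for almost every $x$, and Fukuyama and Nakata~\cite{FN10} made this law exact. The orbits that fail to equidistribute are studied in~\cite{FQQ21}. In the other direction, the first question raised by Korobov's problem for $\cS$ is whether any orbit has discrepancy of smaller order than $N^{-1/2}$. We know of no earlier example. Our main result answers this question, with a power to spare.

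\begin{theorem}
\label{thm:main}
There is a constant $C$ such that the set of $x\in[0,1)$ satisfying
\[
 D_N(x)=O_x\Bigl(N^{-\frac12-\frac1{6r}}(\log N)^C\Bigr)\qquad\text{as }N\to\infty
\]
has Hausdorff dimension $1$.
\end{theorem}

For the sequence $2^a3^b$ the exponent is $-7/12$.

Two comments may help to place Theorem~\ref{thm:main}. First, there is little freedom in the choice of $x$. The first $N$ points are essentially determined by $O(N^{1/r})$ binary digits, whereas in a single base every point brings a new digit. For $2^a3^b$ the points form about $\sqrt N$ geometric progressions, and low discrepancy in bases $2$ and $3$ speaks of only two progressions. Second, the theorem does not determine the smallest possible order of $D_N$. A comparison of digits with constraints suggests the exponent $-\frac12-\frac1{2r}$, but this is only a heuristic, and we prove no lower bound beyond Schmidt's.

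We choose the digits of $x$ at random, with a slight bias that pulls the low-frequency exponential sums back toward zero. A linear restoring drift of this kind is the idea of the self-balancing walk of Alweiss, Liu and Sawhney~\cite{ALS21}. We implement it with a variant of a Riesz product, and like Philipp we use martingale approximation and $S$-unit equations. The difficulty is that moment estimates for Lebesgue measure do not transfer to the biased measure. Section~\ref{sec:moment} supplies a substitute, and Section~\ref{sec:proof} carries out the construction.

To set up the proof, let $G$ be the multiplicative group generated by $q_1,\dots,q_r$. The \emph{exponents} of $q_1^{n_1}\cdots q_r^{n_r}\in G$ are the integers $n_j$. Call a positive integer \emph{reduced} if no $q_j$ divides it. By coprimality, each positive integer $\nu$ is uniquely the product of a reduced integer $m(\nu)$ and an element of $\cS$. Integers whose ratio lies in $G$ have the same reduced part.

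Throughout, $T$ is a large integer, $e(x)=e^{2\pi ix}$, and
\[
 \rho=T^{r-1},\qquad \ell=\text{the least power of $2$ that is at least }(\log T)^3.
\]
Implied constants may depend on $q_1,\dots,q_r$. We write $X\lesssim Y$ if $X=O((\log T)^{O(1)}Y)$. A quantity is \emph{negligible}, written $\negl$, if it is uniformly $O(T^{-K})$ for every fixed $K$; an example is $2^{-\ell/10}$. Our sums have $T^{O(1)}$ terms with coefficients of size $T^{O(1)}$, so negligible errors may be added freely.

We use three Diophantine results.

\smallskip
\noindent\textbf{(D1)} \emph{Linear forms in logarithms}~\cite{Ma00}. Let $a_1,\dots,a_k$ be positive rationals, with the numerator and denominator of $a_j$ at most $A_j$, and let $n_j$ be integers with $|n_j|\le n$, where $A_j,n\ge3$. If $\prod a_j^{n_j}\ne1$, then
\[
 \Bigl|\prod_j a_j^{n_j}-1\Bigr|\ge\exp\Bigl(-C_k\log n\prod_j\log A_j\Bigr).
\]
We apply this to numbers $m\gamma$, where $m\le T^r$ is a positive integer and $\gamma\in G$ has exponents $O(T)$. The ratio of two distinct such numbers differs from $1$ by at least $\exp(-O(\log^2T))$. For large $T$ this exceeds any fixed multiple of
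\[
 \sigma=2^{-\ell/10}.
\]

\noindent\textbf{(D2)} \emph{Unit equations}~\cite{ESS02}. For nonzero rationals $a_1,a_2,a_3$, the equation $a_1\gamma_1+a_2\gamma_2+a_3\gamma_3=1$ has $O(1)$ solutions in $G^3$ for which no nonempty subsum on the left vanishes. The bound does not depend on the $a_j$.

\smallskip
\noindent\textbf{(D3)} \emph{Lower bounds for sums}~\cite[Theorem~2]{Ev84}. Let $y^*$ denote the largest positive divisor of $y$ coprime to $q_1\cdots q_r$. For each $\eta>0$ there is a $c>0$ such that
\[
 |y_1+y_2+y_3+y_4|\ge\frac{c\,\max_j|y_j|^{1-\eta}}{y_1^*y_2^*y_3^*y_4^*}
\]
for all integers $y_1,\dots,y_4$ with no vanishing nonempty subsum.

\section{Fourth Moment Bound}
\label{sec:moment}

The goal of this section is Theorem~\ref{thm:moment}, a moment estimate valid for every measure whose digits are roughly fair on short stretches. It allows arbitrary dependence over long distances. In the proof of Theorem~\ref{thm:main} it will show both that the bias is small and that no short range of frequencies contributes too much.

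Let $\cF_v$ be the $\sigma$-field on $[0,1)$ generated by the first $v$ binary digits. We write $\E_v$ for conditional expectation given $\cF_v$ \emph{with respect to Lebesgue measure}. For $\nu\ne0$, and for $x,x'$ in the same atom of $\cF_v$,
\begin{equation}
\label{eq:basic}
 |\E_v\,e(\nu x)|\le\frac{2^v}{|\nu|},\qquad |e(\nu x)-e(\nu x')|\le\frac{2\pi|\nu|}{2^v}.
\end{equation}

A probability measure $\mu$ on $[0,1)$ is \emph{$T$-regular} if
\[
 \mu(J)\le3\cdot2^{-3\ell}\mu(I)
\]
whenever $T/4\le v\le3T$, the interval $I$ is an atom of $\cF_v$, and $J\subset I$ is an atom of $\cF_{v+3\ell}$. For such $\mu$ and $v$, a function $F\ge0$ whose oscillation on the atoms of $\cF_{v+3\ell}$ is negligible satisfies
\begin{equation}
\label{eq:regular}
 \int F\,d\mu\le3\int\E_vF\,d\mu+\negl.
\end{equation}

For an integer $u$ with $T\le u<3T$, call $[2^u,2^{u+1})$ the $u$th \emph{shell}. A shell contains $O(\rho)$ integers with a given reduced part, because the first $r-1$ exponents determine the last.

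\begin{theorem}[Fourth Moment Bound]
\label{thm:moment}
Let $\mu$ be $T$-regular and let $1\le M\le\rho$. Let $A$ be a set of integers in the $u$th shell on which $m(\nu)$ takes at most $M$ values, all at most $T^r$. Then
\[
 \int\sup_\theta\ \E_{u-\ell}\Bigl|\sum_{\nu\in A}\theta_{m(\nu)}e(\nu x)\Bigr|^4\,d\mu\lesssim M^2\rho|A|,
\]
where the supremum is over all complex numbers $\theta_m$ of modulus at most $1$.
\end{theorem}

Since the supremum is inside the integral, the coefficients may depend on the first $u-\ell$ digits of $x$. This is what permits feedback.

The case $M=1$ gives a maximal inequality. For a positive integer $h$ with $m(h)\le T^r$, let
\[
 X(h,u)=\max_I\Bigl|\sum_{\nu\in h\cS\cap I}e(\nu x)\Bigr|,
\]
where $I$ ranges over subintervals of the $u$th shell. Then
\begin{equation}
\label{eq:maximal}
 \int X(h,u)^4\,d\mu\lesssim\rho^2.
\end{equation}
To see this, follow Rademacher and Menshov: number the $O(\rho)$ elements of $h\cS$ in the shell in increasing order, and write each run of indices as a disjoint union of $O(\log T)$ dyadic blocks. By Theorem~\ref{thm:moment} and~\eqref{eq:regular}, the sum over a block $A$ has fourth moment $\lesssim\rho|A|$. The sizes of all the dyadic blocks add up to $O(\rho\log T)$, and \eqref{eq:maximal} follows from H\"older's inequality.

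For Lebesgue measure, a fourth moment counts solutions of $\nu_1+\nu_2=\nu_3+\nu_4$. After conditioning on $\cF_{u-\ell}$, approximate solutions contribute as well, and (D3) is far too weak to rule them out. We will bound their number by an incidence argument. We then recover the remaining loss from cancellation among solutions that are multiples of one another.

Fix $A$ as in the theorem. Let $\Omega_0$ consist of the numbers $2^{-u}\nu$ with $\nu\in A$. Let $\Gamma$ be the set of elements of $G\cap(1/q_r,1]$ whose first $r-1$ exponents lie in $[-T,T]$, and put
\[
 \Omega_1=\Omega_0\Gamma,\qquad\Omega_2=\Omega_1\Gamma.
\]
Then $\Omega_0\subset\Omega_1\subset\Omega_2\subset(q_r^{-2},2)$, and counting exponents gives
\[
 |\Gamma|=(2T+1)^{r-1}\ge\rho,\qquad|\Omega_2|=O(M\rho).
\]
By (D1), distinct elements of $\Omega_2$ differ by at least $\sigma$, and so do distinct elements of $\Gamma^{-1}$. Set $\tau=2^{-\ell/2}$, and let $\cN(U)$ be the number of quadruples in $U^4$ with $|y_1+y_2-y_3-y_4|\le\tau$.

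The next proof uses Elekes's configuration of points and lines~\cite{El97}, and the elementary argument for the Szemer\'edi--Trotter bound on a Cartesian product (see~\cite{ST07}). We give the details because our incidences are only approximate.

\begin{lemma}
\label{lem:energy}
Every $U\subset\Omega_1$ satisfies $\cN(U)\lesssim M\rho^{1/2}|U|^2$.
\end{lemma}

\begin{proof}
Let $I_j=[j\tau,(j+1)\tau)$, and let $p_j$ be the number of pairs $(y,y')\in U^2$ with $y+y'\in I_j$. Then
\[
 \cN(U)\le3\sum_jp_j^2,\qquad\sum_jp_j=|U|^2,\qquad p_j\le|U|,
\]
the last because $\tau<\sigma$. Fix $1\le k\le|U|$ and let $J=\{j:p_j\ge k\}$. It suffices to prove
\begin{equation}
\label{eq:popular}
 k^2|J|=O(M\rho^{1/2}|U|^2),
\end{equation}
since we can then sum over the $O(\log T)$ values of $k$ that are powers of $2$.

Call the elements of $\Omega_2\times J$ points and the elements of $\Gamma\times U$ lines. Say that $(z,j)$ lies on $(\gamma,y')$ if $z/\gamma+y'\in I_j$. Taking $z=y\gamma$ shows that there are at least $k|J||\Gamma|$ incidences.

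A line has at most one point for each $z$, and $j$ is a nondecreasing function of $z$ along it. Moreover, two distinct points lie on at most one common line. Indeed, if points with first coordinates $z_1\ne z_2$ lie on both $(\gamma_1,y_1)$ and $(\gamma_2,y_2)$, then
\[
 |z_i(\gamma_1^{-1}-\gamma_2^{-1})+y_1-y_2|\le\tau,\qquad i=1,2.
\]
Subtracting gives $|\gamma_1^{-1}-\gamma_2^{-1}|\le2\tau/\sigma<\sigma$. Hence $\gamma_1=\gamma_2$, and then $y_1=y_2$.

Let $w=\lfloor k|J|/(4|U|)\rfloor$. If $w=0$, then $k^2|J|\le4|U|^2$ and \eqref{eq:popular} holds. Otherwise $1\le w\le\min(|J|,|\Omega_2|)$, because $k\le|U|$ and $k|J|\le|U|^2$. Divide each of $\Omega_2$ and $J$ into $w$ runs of consecutive elements, as equal in size as possible. This divides the points into cells of size at most $4|\Omega_2||J|/w^2$.

By monotonicity, successive points on a line lie in the same cell with at most $2w-2$ exceptions. Each pair of points is used by at most one line, so
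\[
 k|J||\Gamma|\le2w|\Gamma||U|+\frac{4|\Omega_2|^2|J|^2}{w^2}.
\]
The first term on the right is at most half of the left side, and $w\ge k|J|/(8|U|)$. It follows that
\[
 k^3|J|=O\bigl(|\Omega_2|^2|U|^2/|\Gamma|\bigr)=O(M^2\rho|U|^2).
\]
The geometric mean of this bound and $k|J|\le|U|^2$ is~\eqref{eq:popular}.
\end{proof}

For a quadruple in $A^4$, call $b=\nu_1+\nu_2-\nu_3-\nu_4$ its \emph{defect}. A \emph{near solution} is a quadruple with $0<|b|\le\tau2^u$. Put two near solutions in the same \emph{class} if one is obtained from the other by multiplying all four entries by the same element of $G$. For a class $\cC$, let $W_\cC(x)$ be the sum of $e(bx)$ over its members.

\begin{lemma}
\label{lem:class}
If $\mu$ is $T$-regular, then every class $\cC$ satisfies
\[
 \int|\E_{u-\ell}W_\cC|\,d\mu\le2|\cC|^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix a member of $\cC$, with defect $b_0$. No subsum of $\nu_1+\nu_2-\nu_3-\nu_4$ vanishes. If two terms cancelled, then $b_0$ would be the difference of two distinct elements of $A$, so $|b_0|\ge\sigma2^u$. If three terms cancelled, then $|b_0|\ge2^u$. Both contradict $|b_0|\le\tau2^u$. Since $\nu_j^*\le m(\nu_j)\le T^r$, applying (D3) with $\eta=1/4$ gives $|b_0|\ge2^{T/2}$. Thus
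\[
 v=\lfloor\log_2|b_0|\rfloor-\ell
\]
lies between $T/4$ and $3T$.

The defects in $\cC$ are the numbers $b_0\gamma$, for distinct $\gamma\in G\cap(\frac12,2)$ with exponents $O(T)$. They have modulus at most $2^{v+\ell+2}$, and by (D1) they differ from one another by at least $\sigma2^{v+\ell}$. By~\eqref{eq:basic}, the function $|W_\cC|^2$ has negligible oscillation on the atoms of $\cF_{v+3\ell}$, and
\[
 \E_v|W_\cC|^2=|\cC|+\negl.
\]

Let $\mu'$ be the measure that agrees with $\mu$ on $\cF_{u-\ell}$ and is uniform within each of its atoms. Then $\mu'$ is also $T$-regular. In the notation of the definition, if $I$ is contained in an atom of $\cF_{u-\ell}$, then $\mu'$ is uniform on $I$. Otherwise $\mu'(I)=\mu(I)$, and $\mu'(J)$ is an average of values $\mu(J')$ over dyadic intervals $J'\subset I$ of the same length as $J$. Now Jensen's inequality and~\eqref{eq:regular} give
\[
 \Bigl(\int|\E_{u-\ell}W_\cC|\,d\mu\Bigr)^2\le\int\E_{u-\ell}|W_\cC|^2\,d\mu=\int|W_\cC|^2\,d\mu'\le3|\cC|+\negl.\qedhere
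\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Expand the fourth power as a sum over $A^4$. By~\eqref{eq:basic}, the quadruples with $|b|>\tau2^u$ contribute a negligible amount.

Among the quadruples with $b=0$, at most $2|A|^2$ have $\nu_3\in\{\nu_1,\nu_2\}$. To count the others, fix $\nu_4$ and the reduced parts of $\nu_1,\nu_2,\nu_3$, divide the equation by $\nu_4$, and apply (D2). This gives $O(M^3|A|)$ quadruples. Since $|A|=O(M\rho)$ and $M\le\rho$, the total is $O(M^2\rho|A|)$.

The coefficient of a near solution depends only on the reduced parts of its entries, so it is constant on each class. For every $\theta$, the near solutions therefore contribute at most $\sum_\cC|\E_{u-\ell}W_\cC|$. Let $K$ be the number of classes. By Lemma~\ref{lem:class} and the Cauchy--Schwarz inequality,
\[
 \int\sum_\cC|\E_{u-\ell}W_\cC|\,d\mu\le2\sqrt{K\,\cN(\Omega_0)}.
\]
Choose one member of each class and multiply it by $2^{-u}\gamma$, for every $\gamma\in\Gamma$. This produces $K|\Gamma|$ distinct quadruples, all counted by $\cN(\Omega_1)$ because $\gamma\le1$. Lemma~\ref{lem:energy} now gives
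\[
 K\lesssim M^3\rho^{3/2},\qquad\cN(\Omega_0)\lesssim M\rho^{1/2}|A|^2.
\]
Hence $\sqrt{K\,\cN(\Omega_0)}\lesssim M^2\rho|A|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We construct a probability measure $\mu$ for which almost every $x$ satisfies the bound in the theorem. Divide the digit positions into \emph{epochs} $(T,2T]$, where $T=10\cdot2^j$ and $j$ runs through all sufficiently large integers. Let $\kappa\ge4$ be a constant, to be fixed after Lemma~\ref{lem:good}. In the epoch $(T,2T]$ we use the parameters
\[
 \lambda=\ell^\kappa,\qquad H=T^{1/3},\qquad\alpha=\lambda^{-4}T^{-2/3},\qquad B=\sqrt{\rho/\alpha}=\lambda^2\,T^{\frac r2-\frac16}.
\]
From now on the letter $m$ on its own denotes a reduced integer with $m\le H$. Let
\[
 d=(q_1\cdots q_r)^{\lceil r\log_2T\rceil}.
\]
Then $d=T^{O(1)}$, and $d/s\in\cS$ for every $s\in\cS$ with $s\le T^r$. Call an integer \emph{controlled} if it lies in one of the disjoint sets $md\cS$.

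Put $t_k=T+10\ell(k+1)$ for $0\le k\le n$, where $n$ is defined by $t_n=2T-10\ell$. For $0\le k<n$, \emph{round $k$} consists of the integers $\nu$ with $m(\nu)\le T^r$ and $2^{t_k}\le\nu<2^{t_{k+1}}$. Those below $2^{t_k+5\ell}$ form its \emph{lower half}, and the rest its \emph{upper half}. The sums that we steer are
\[
 Z_k(m)=\sum_{\nu\in md\cS,\ 2^{t_0}\le\nu<2^{t_k}}e(\nu x).
\]
Let $Z_k^*(m)=\E_{t_k+\ell}Z_k(m)$ if this has modulus at most $\lambda B\sqrt m$, and let $Z_k^*(m)=0$ otherwise. In the first case $Z_k^*(m)=Z_k(m)+\negl$, by~\eqref{eq:basic}.

Let $A_k(m)$ be the part of $md\cS$ in the shell with index $t_k+7\ell$. It has at least $c\rho$ elements, for a constant $c>0$. Indeed, $\log q_1/\log q_r$ is irrational, so there is an integer $K$ such that any $K$ consecutive multiples of $\log q_1$ meet every arc of length $\log2$ modulo $\log q_r$. Consequently, if we choose the first $r-1$ exponents in $[0,c'T]$ with $c'$ small, then for a positive proportion of the choices a nonnegative last exponent lands us in the shell.

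The bias that we would like to apply in round $k$ is
\begin{equation}
\label{eq:bias}
 g_k=-2\operatorname{Re}\sum_m\frac{\alpha}{m}\,\frac{\overline{Z_k^*(m)}}{|A_k(m)|}\sum_{\nu\in A_k(m)}e(\nu x).
\end{equation}
To obtain a probability density, let $\hat g_k$ be the point of $[-\frac14,\frac14]$ nearest to $g_k$, and set
\[
 \psi_k=1+\E_{t_k+9\ell}\,\hat g_k-\E_{t_k+6\ell}\,\hat g_k,\qquad R_k=\psi_k-1-g_k.
\]
The function $\psi_k$ is $\cF_{t_k+9\ell}$-measurable, takes values in $[\frac12,\frac32]$, and satisfies $\E_{t_k+6\ell}\psi_k=1$.

Now generate the digits of $x$ in order. The digits in each \emph{window} $(t_k+6\ell,t_k+9\ell]$ are drawn with conditional density $\psi_k$ relative to fair coin tosses. All other digits are fair and independent of the past. Let $\mu$ be the law of $x$.

This measure is $T$-regular for every large epoch. From position $T/4$ onward, the gaps between windows have length at least $7\ell/2$. So a stretch $(v,v+3\ell]$ with $v\ge T/4$ meets at most one window. Its conditional density is either $1$ or of the form $\E_{v+3\ell}\psi/\E_v\psi\le3$, where $\psi$ is the density of that window.

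Fix an epoch. Let $\cG$ be the event that
\begin{equation}
\label{eq:good1}
 \sum_{k<n}\E_{t_k+4\ell}R_k^2\le1
\end{equation}
and that, for every shell $u$ and every $m$,
\begin{equation}
\label{eq:good2}
 \sum_{h\le T^r}\frac{X(h,u)}h\le B,\qquad X(md,u)\le B.
\end{equation}

\begin{lemma}
\label{lem:good}
For large $T$ we have $\mu(\cG^c)\lesssim\lambda^{-4}$, with implied constants independent of $\kappa$.
\end{lemma}

\begin{proof}
By~\eqref{eq:maximal} and Minkowski's inequality, each of the $O(TH)$ random variables in~\eqref{eq:good2} has fourth moment $\lesssim\rho^2$. So \eqref{eq:good2} fails with probability $\lesssim TH\rho^2/B^4=\lambda^{-8}$.

For~\eqref{eq:good1}, write $t=t_k$. The coefficients in~\eqref{eq:bias} are $\cF_{t+\ell}$-measurable, so $\E_{t+6\ell}g_k$ and $\E_{t+9\ell}g_k-g_k$ are negligible. Hence
\[
 R_k=(\E_{t+9\ell}-\E_{t+6\ell})(\hat g_k-g_k)+\negl.
\]
We have $|\hat g_k-g_k|\le g_k^2$, and the digits in $(t+4\ell,t+6\ell]$ are fair. Therefore
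\[
 \int\E_{t+4\ell}R_k^2\,d\mu=\int\E_{t+6\ell}R_k^2\,d\mu\le\int\E_{t+6\ell}\,g_k^4\,d\mu+\negl.
\]
Split the sum~\eqref{eq:bias} into $O(\log T)$ ranges $M\le m<2M$, with $M\le H\le\rho$. Such a range has $O(M\rho)$ frequencies, and its coefficients are $O(\alpha\lambda B/(\rho\sqrt M))$. Theorem~\ref{thm:moment} with $u=t+7\ell$ gives
\[
 \int\E_{t+6\ell}\,g_k^4\,d\mu\lesssim\max_{M\le H}\Bigl(\frac{\alpha\lambda B}{\rho\sqrt M}\Bigr)^4M^3\rho^2\le\lambda^4\alpha^2H=\frac{1}{\lambda^4T}.
\]
Sum over the $n\le T$ rounds and apply Markov's inequality.
\end{proof}

Fix $\kappa$ so that $\mu(\cG^c)\le(\log T)^{-2}$ for all large $T$.

Next we show that the bias has its intended effect on the frequencies in $A_k(m)$, and almost no effect on the others. For a nonrandom complex vector $a=(a_\nu)$ indexed by the union of the rounds, define the \emph{compensated sum}
\[
 \Phi(a)=\sum_\nu a_\nu e(\nu x)+\sum_{k<n}\sum_m\frac\alpha m\,\frac{Z_k^*(m)}{|A_k(m)|}\sum_{\nu\in A_k(m)}a_\nu.
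\]

\begin{lemma}
\label{lem:martingale}
Let $1\le Q\le T^r$. Suppose that $\sum_\nu|a_\nu|^2\le Q^2$, and that on $\cG$ the sum of $a_\nu e(\nu x)$ over each half of each round has modulus at most $Q$. Then
\[
 \mu\bigl(\cG\cap\{|\Phi(a)|>\ell Q\}\bigr)=\negl.
\]
\end{lemma}

\begin{proof}
We use Freedman's inequality~\cite{Fr75} in the following form. If adapted real random variables $\xi_k\le b$ have nonpositive conditional means, and their conditional second moments always add up to at most $V$, then $\sum_k\xi_k\ge z$ has probability at most $\exp(-z^2/(2V+2bz))$.

\textbf{Upper halves.} Let $P_k$ and $Q_k^2$ be the sums of $a_\nu e(\nu x)$ and of $|a_\nu|^2$ over the upper half of round $k$. Put $v=t_k+4\ell$. By (D1), the frequencies in this half, their pairwise sums and their nonzero differences all have modulus at least $\sigma2^{v+\ell}$. The sets $A_k(m)$ lie in this half, and $Z_k^*(m)$ is $\cF_v$-measurable. So by~\eqref{eq:basic}, up to negligible errors,
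\[
 \E_vP_k=0,\qquad\E_v|P_k|^2=Q_k^2,\qquad\E_v(P_kg_k)=-\delta_k,
\]
where
\[
 \delta_k=\sum_m\frac\alpha m\,\frac{Z_k^*(m)}{|A_k(m)|}\sum_{\nu\in A_k(m)}a_\nu.
\]

Let $\tilde P_k=\E_{t_k+11\ell}P_k=P_k+\negl$. Under $\mu$, the digits in $(v,t_k+11\ell]$ have conditional density $\psi_k=1+g_k+R_k$ given $\cF_v$. The conditional second moment of $\tilde P_k$ under $\mu$ is therefore at most $\frac32Q_k^2+\negl$, and its conditional mean is
\[
 -\delta_k+\E_v(P_kR_k)+\negl.
\]
Let $\xi_k$ be $\tilde P_k$ minus this mean. By the Cauchy--Schwarz inequality and~\eqref{eq:good1}, on $\cG$ we have
\[
 \Bigl|\sum_k(P_k+\delta_k-\xi_k)\Bigr|\le\sum_kQ_k\bigl(\E_{t_k+4\ell}R_k^2\bigr)^{1/2}+\negl\le2Q.
\]

Since $t_k+11\ell\le t_{k+1}+4\ell$, the $\xi_k$ are martingale differences under $\mu$. Their conditional second moments add up to at most $2Q^2$, and $|\xi_k|\le3Q$ on $\cG$. Let $(\zeta_k)$ be any one of the four sequences $(\pm\operatorname{Re}\xi_k)$, $(\pm\operatorname{Im}\xi_k)$. The variables $\zeta_k1_{\{\zeta_k\le3Q\}}$ have nonpositive conditional means and agree with $\zeta_k$ on $\cG$. Freedman's inequality with $z=\ell Q/8$ shows that $|\sum_k\xi_k|\le\ell Q/4$ on $\cG$, except with negligible probability.

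\textbf{Lower halves.} Repeat the argument with the digits in $(t_k-\ell,t_k+6\ell]$. These stretches are disjoint and meet no window, so the conditional density is $1$ and the conditional means are negligible. On $\cG$ the lower halves contribute at most $\ell Q/4+\negl$, except with negligible probability.

Adding the two contributions gives $|\Phi(a)|\le\ell Q/2+3Q\le\ell Q$.
\end{proof}

\begin{lemma}
\label{lem:test}
Let $c_h$, for $1\le h\le T^r$, be nonrandom complex numbers with $|c_h|\le1/h$. On $\cG$, except with negligible probability,
\[
 \Bigl|\sum_{s\in\cS,\ 2^T\le s<y}\ \sum_{h\le T^r}c_h\,e(hsx)\Bigr|\le2\ell^3B\qquad\text{for all }y\in[2^T,2^{2T}].
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the steered sums.} For $k\le n$, define a vector $a^{k,m}$ by
\[
 a^{k,m}_\nu=(1-\alpha/m)^{k-1-i}\qquad\text{if $\nu\in md\cS$ lies in round $i<k$},
\]
and $a^{k,m}_\nu=0$ otherwise. A round contains $O(\ell\rho)$ elements of $md\cS$, so
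\begin{equation}
\label{eq:norm}
 \sum_\nu|a^{k,m}_\nu|^2=O(\ell\rho m/\alpha)=O(\ell mB^2).
\end{equation}
By~\eqref{eq:good2}, the sum over half a round has modulus at most $5\ell B$ on $\cG$. Apply Lemma~\ref{lem:martingale} with $Q=\ell^2B\sqrt m$, and take a union bound. After discarding a set of negligible measure from $\cG$, we have
\begin{equation}
\label{eq:state}
 |\Phi(a^{k,m})|\le\ell^3B\sqrt m\qquad\text{for all $k$ and $m$}.
\end{equation}

Fix $m$, and abbreviate $\Phi_k=\Phi(a^{k,m})$, $Z_k=Z_k(m)$ and $Z_k^*=Z_k^*(m)$. The definitions give $\Phi_0=Z_0=0$ and
\[
 \Phi_{k+1}=\Bigl(1-\frac\alpha m\Bigr)\Phi_k+(Z_{k+1}-Z_k)+\frac\alpha mZ_k^*.
\]
Equivalently,
\[
 Z_{k+1}-\Phi_{k+1}=\Bigl(1-\frac\alpha m\Bigr)(Z_k-\Phi_k)+\frac\alpha m(Z_k-Z_k^*).
\]
Let $\varepsilon$ be a negligible upper bound for all the quantities $|Z_k-\E_{t_k+\ell}Z_k|$. Suppose that $|Z_k-\Phi_k|\le\varepsilon$. Since $\lambda\ge\ell^4$, the bound~\eqref{eq:state} shows that $|\E_{t_k+\ell}Z_k|\le\lambda B\sqrt m$. Hence $|Z_k-Z_k^*|\le\varepsilon$, and so $|Z_{k+1}-\Phi_{k+1}|\le\varepsilon$. By induction,
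\begin{equation}
\label{eq:tracking}
 Z_k(m)=\Phi(a^{k,m})+\negl\qquad\text{for all $k$ and $m$}.
\end{equation}

\textbf{Step 2: sums over complete rounds.} For $k\le n$ let
\[
 F_k=\sum_{h\le T^r}c_h\sum_{\nu\in h\cS,\ 2^{t_0}\le\nu<2^{t_k}}e(\nu x).
\]
The coefficient of $e(\nu x)$ in $F_k$ is the sum $w(\nu)$ of those $c_h$ for which $\nu\in h\cS$. Every such $h$ lies in $m(\nu)\cS$, and $\sum_{s\in\cS}1/s<\infty$. Thus
\[
 w(\nu)=O(1/m(\nu)).
\]
If $\nu\in md\cS$, then by the choice of $d$ every $h\in m\cS$ with $h\le T^r$ occurs in this sum. So $w$ has a constant value $w_m=O(1/m)$ on $md\cS$.

Let $a'$ agree with $w$ on the uncontrolled integers in rounds $0,\dots,k-1$, and vanish elsewhere. The sets $A_i(m)$ contain only controlled integers, so \eqref{eq:tracking} gives
\[
 F_k=\Phi(a')+\sum_mw_mZ_k(m)=\Phi(a)+\negl,\qquad a=a'+\sum_mw_m\,a^{k,m}.
\]
We check the hypotheses of Lemma~\ref{lem:martingale} for $a$. Each reduced part occurs $O(T\rho)$ times in the rounds. If it is at most $H$, then it occurs only $O(\rho\log T)$ times among the uncontrolled integers, since one of the $r$ exponents must then be less than $\lceil r\log_2T\rceil$. The vectors making up $a$ have disjoint supports, so by~\eqref{eq:norm},
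\[
 \sum_\nu|a_\nu|^2=O\Bigl(\frac{T\rho}H+\rho\log T+\sum_m\frac{\ell B^2}m\Bigr)=O(\ell B^2\log T).
\]
On any half of a round $i<k$, the sum of $a_\nu e(\nu x)$ equals
\[
 \sum_{h\le T^r}c_h\sum_{\nu\in h\cS}e(\nu x)-\sum_mw_m\bigl(1-(1-\alpha/m)^{k-1-i}\bigr)\sum_{\nu\in md\cS}e(\nu x),
\]
with $\nu$ restricted to that half. By~\eqref{eq:good2}, this is $O(\ell B\log T)$ on $\cG$. So Lemma~\ref{lem:martingale} applies with $Q=\ell^2B$. After discarding another set of negligible measure, we have $|F_k|\le\ell^3B+\negl$ for all $k\le n$.

\textbf{Step 3: arbitrary endpoints.} Given $y$, choose $k\le n$ with $|t_k-\log_2y|\le10\ell$. The sum in the lemma is obtained from $F_k$ by changing the range of $\nu$ from $[2^{t_0},2^{t_k})$ to $[h2^T,hy)$. Since $h\le2^\ell$, the changes are confined to a set of $O(\ell)$ shells that does not depend on $h$. By~\eqref{eq:good2}, they alter the sum by $O(\ell B)$.
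\end{proof}

The exponent in Theorem~\ref{thm:main} can be read from these estimates. Up to logarithms, the steered sums contribute variance $\rho/\alpha$, the remaining frequencies contribute $T\rho/H$, and truncating the bias is harmless when $T\alpha^2H\le1$. The best choice under this constraint is $H=T^{1/3}$ and $\alpha=T^{-2/3}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an epoch. For each interval $I=[0,i/T^r)$ with $1\le i\le T^r$, take Selberg's real trigonometric polynomials $f^-\le1_I\le f^+$ of degree at most $T^r$ \cite[Chapter~1]{Mo94}. Their means are $|I|\pm1/(T^r+1)$, and their other Fourier coefficients satisfy $|\widehat{f^\pm}(h)|\le2/|h|$. Apply Lemma~\ref{lem:test} to each of these $2T^r$ polynomials, with $c_h=\widehat{f^\pm}(h)/2$.

Only $O(T^r)$ elements of $\cS$ lie below $2^{2T}$. So the error in the means costs $O(1)$, and so does rounding the endpoints of an arbitrary interval inward or outward to multiples of $T^{-r}$. We conclude that, outside a set of $\mu$-measure at most $2(\log T)^{-2}$,
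\begin{equation}
\label{eq:epoch}
 \sum_{s\in\cS,\ 2^T\le s<y}\bigl(1_I(\{sx\})-|I|\bigr)=O(\ell^3B)=O\bigl(T^{\frac r2-\frac16}(\log T)^C\bigr)
\end{equation}
for all intervals $I\subset[0,1)$ and all $y\in[2^T,2^{2T}]$, where $C=6\kappa+9$.

Since $T=10\cdot2^j$, the exceptional measures are summable. By the Borel--Cantelli lemma, $\mu$-almost every $x$ satisfies~\eqref{eq:epoch} in all but finitely many epochs. If $2^T\le s_N<2^{2T}$, then $N$ is of order $T^r$. Summing~\eqref{eq:epoch} over this epoch and the earlier ones gives
\[
 N D_N(x)=O_x(1)+O\bigl(N^{\frac12-\frac1{6r}}(\log N)^C\bigr).
\]

Finally, $\ell\to\infty$, so only $o(v)$ windows meet the first $v$ digits. Every dyadic interval of length $2^{-v}$ therefore has $\mu$-measure at most $(3/2)^{o(v)}2^{-v}$. By the mass distribution principle, any set of full $\mu$-measure has Hausdorff dimension~$1$.
\end{proof}

\end{document}
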